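\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\rk}{rk}

\title{Betti maps, Pell equations in polynomials and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Betti map of the section $[\infty^+-\infty^-]$ of the Jacobians of the curves $y^2=D(t)$, with $\deg D=2d$, is generically submersive. At $D=t^{2d}-1$, a sum over the $d$-th roots of unity reduces the computation of its derivative to one integral with an algebraic primitive. The density of Pellian polynomials follows. We also give a short proof of the criterion of Barroero, Capuano and Zannier that recognizes powers of solutions of $A^2-DB^2=1$ from the monodromy group of $A^2$.
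\end{abstract}

\maketitle

\section{Introduction}

A point of a complex abelian variety of dimension $g$ has $2g$ real coordinates with respect to a basis of the period lattice, and it is torsion exactly when these are rational. For a section of an abelian scheme, the coordinates form a real analytic map on the universal covering of the base, the \emph{Betti map}. Its \emph{rank} is the largest rank attained by its derivative. The role of this number in the distribution of torsion values was investigated by Corvaja, Masser and Zannier \cite{CMZ} and by Andr\'e, Corvaja and Zannier \cite{ACZ}. In this note we show that, for the section attached to the polynomial Pell equation, the rank can be computed directly from the definition.

Fix an integer $d\geq 2$ and put $g=d-1$. Let $S\subset\C^{2d}$ be the space of monic squarefree complex polynomials of degree $2d$. It is connected, being the complement of a hypersurface, and we write $\tilde S$ for its universal covering. For $D\in S$, the equation $y^2=D(t)$ has a smooth projective model $H_D$ of genus $g$. Above $t=\infty$ lie two points $\infty^{\pm}$, at which $y/t^d$ equals $\mp1$. The classes
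\[
\sigma(D)=[\infty^+-\infty^-]
\]
form a section of the family of Jacobians $\mathcal J_D$ of the curves $H_D$. Let $\tilde\beta:\tilde S\to\R^{2g}$ be its Betti map, whose construction is recalled in Section \ref{sec:periods}. Our main purpose is a new proof of the following statement, which is \cite[Theorem 1.1]{BCZ}.

\begin{theorem}\label{thm:betti}
For every $d\geq2$ we have $\rk\tilde\beta=2(d-1)$, and $\tilde\beta$ is a submersion on a dense open subset of $\tilde S$. The polynomials $D$ for which $\sigma(D)$ has finite order are dense in $S$ for the complex topology.
\end{theorem}

Several approaches to this result are known. The paper \cite{ACZ} treats every non-torsion section of the universal hyperelliptic Jacobian, by combining a monodromy theorem of Andr\'e with a computation of the Kodaira--Spencer map. Barroero, Capuano and Zannier \cite{BCZ} bound the dimension of the torsion loci from above using the Riemann Existence Theorem, and compare this with a lower bound for the fibers of $\tilde\beta$ from \cite{CMZ}. The smoothness and dimension of these loci were also established by Ekedahl \cite{Ekedahl}, through deformations of covers, and by Bogatyr\"ev and Gendron \cite[Section 3]{BG}. The latter authors show that $3g+2$ integrals of a differential of the third kind are local coordinates on a space of such differentials. The periods of the suitably normalized differential are related to $\tilde\beta$ by the reciprocity law.

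For curves with real branch points, the corresponding density statement was proved by Bogatyr\"ev \cite{Bog}, Peherstorfer \cite{Peh}, Totik \cite{Totik} and Lawrence \cite{Lawrence}, and in an appendix of \cite{ACZ}. Lawrence's argument is the closest to ours. Following a suggestion of Serre, he uses analyticity to reduce to the rank at a single point. He takes for this point a rational curve with $g$ nodes, so he first has to extend the period matrix to singular curves and prove that it stays invertible there.

We use the same reduction, but work at the smooth curve $y^2=t^{2d}-1$. We rotate a path from $\infty^-$ to $\infty^+$ by the $d$-th roots of unity and add up the abelian integrals along the resulting $d$ paths. This yields a logarithm of $d\cdot\sigma$ which, at the polynomial $t^{2d}-1+a_1t+\dots+a_gt^g$, equals
\[
(a_1,\dots,a_g)+O(|a|^2).
\]
The theorem follows at once. Beyond the analytic description of the Jacobian, the computation needs only the binomial series and the fundamental theorem of calculus. In particular, it involves no degeneration, no auxiliary differential or moduli space, and no information on the fibers of $\tilde\beta$. On the other hand, unlike the methods of \cite{Bog,Totik,BG}, it applies at one special point rather than at every point. The general idea of studying a rank through the automorphisms of a special fiber has been used for other normal functions, see Hain \cite{Hain} and Fassina \cite{Fassina}.

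\medskip

We now turn to the Pell--Abel equation
\begin{equation}\label{eq:pell}
A^2-DB^2=1,\qquad A,B\in\C[t],\quad B\neq0.
\end{equation}
A polynomial $D$ for which it can be solved is called \emph{Pellian}. Through the classical link between \eqref{eq:pell} and the order of $\sigma(D)$, Theorem \ref{thm:betti} gives \cite[Theorem 1.3]{BCZ}.

\begin{theorem}\label{thm:dense}
The Pellian polynomials are dense in $S$ for the complex topology.
\end{theorem}

The remaining theorem in the introduction of \cite{BCZ} concerns powers. A solution $(A,B)$ of \eqref{eq:pell} is an \emph{$m$-th power} if $A+B\sqrt D=\pm(h+Q\sqrt D)^m$ for some solution $(h,Q)$ of the same equation.

\begin{theorem}[{\cite[Theorem 1.4]{BCZ}}]\label{thm:power}
Let $D\in\C[t]$ be squarefree of degree $2d$, let $(A,B)$ solve \eqref{eq:pell} with $\deg A=n$, and let $m$ be a positive divisor of $n$ with $n/m\geq d$. Then $(A,B)$ is an $m$-th power if and only if the monodromy group of $A^2:\PP^1\to\PP^1$ preserves a partition of a general fiber into $2m$ sets of size $n/m$.
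\end{theorem}

The original proof determines the action of the branch cycles on the partition, constructs a dihedral quotient of the monodromy group, and then identifies a Chebyshev factor of $A^2$. We replace these steps by two applications of one inequality on roots of odd multiplicity. This part occupies Sections \ref{sec:decomp} and \ref{sec:power} and is independent of the proof of Theorem \ref{thm:betti}.

\section{Periods and abelian logarithms}\label{sec:periods}

This section only fixes notation; see \cite[Section 3]{ACZ} for Betti maps in general. In the coordinates $x=1/t$ and $w=y/t^d$, the part of $H_D$ where $t\ne0$ is given by
\[
w^2=x^{2d}D(1/x),\qquad\text{with}\quad \infty^-=(0,1),\quad \infty^+=(0,-1).
\]
The standard basis $\omega=(\omega_1,\dots,\omega_g)$ of holomorphic differentials on $H_D$ is
\[
\omega_j=\frac{x^{j-1}\,\dd x}{w}=-\frac{t^{g-j}\,\dd t}{y},\qquad j=1,\dots,g.
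\]
Over $\tilde S$ we choose a locally constant basis $\delta_1,\dots,\delta_{2g}$ of $H_1(H_D,\Z)$. The periods define an $\R$-linear isomorphism
\[
\Omega:\R^{2g}\longrightarrow\C^g,\qquad (b_1,\dots,b_{2g})\longmapsto\sum_i b_i\int_{\delta_i}\omega,
\]
which varies analytically on $\tilde S$, and $\mathcal J_D=\C^g/\Omega(\Z^{2g})$.

A \emph{logarithm} of a point of $\mathcal J_D$ is any vector of $\C^g$ representing it. The integral of $\omega$ along any path from $\infty^-$ to $\infty^+$ is a logarithm of $\sigma(D)$. Letting such a path vary continuously, we obtain a holomorphic map $\lambda:\tilde S\to\C^g$, and the Betti map is
\[
\tilde\beta=\Omega^{-1}\lambda.
\]
It is real analytic, and its value at a point above $D$ lies in $\Q^{2g}$ exactly when $\sigma(D)$ is torsion. What follows holds for every choice of $\lambda$ and of the $\delta_i$.

\section{Proof of Theorem \ref{thm:betti}}\label{sec:betti}

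For $a=(a_1,\dots,a_g)$ in a small ball $U\subset\C^g$ centered at $0$, the polynomial
\[
D_a=t^{2d}-1+\sum_{k=1}^{g}a_kt^k
\]
is squarefree. We first derive the theorem from the next proposition, and then prove the proposition.

\begin{proposition}\label{prop:log}
If $U$ is small enough, there is a holomorphic map $z:U\to\C^g$ such that $z(a)$ is a logarithm of $d\cdot\sigma(D_a)$ and $z(a)=a+O(|a|^2)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
Lift the map $a\mapsto D_a$ to $\tilde S$, and regard $\tilde\beta$ and $\Omega$ as functions of $a\in U$. Two logarithms of the same point differ by a period, so $d\cdot\tilde\beta(a)-\Omega(a)^{-1}z(a)$ lies in $\Z^{2g}$. Being continuous in $a$, it is constant. Therefore
\[
\tilde\beta(a)=\tilde\beta(0)+\frac1d\,\Omega(0)^{-1}a+O(|a|^2).
\]
Since $\Omega(0)^{-1}:\C^g\to\R^{2g}$ is an isomorphism, the derivative of $\tilde\beta$ is surjective at a point above $D_0$. Thus $\rk\tilde\beta=2g$.

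The real and imaginary parts of the coefficients of $D$ are local coordinates everywhere on $\tilde S$. In these coordinates, some $2g\times2g$ minor of the derivative of $\tilde\beta$ is a non-zero real analytic function on the connected manifold $\tilde S$. Hence $\tilde\beta$ is a submersion on a dense open set $W$. Submersions are open maps, so every non-empty open subset of $W$ meets $\tilde\beta^{-1}(\Q^{2g})$. Projecting to $S$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:log}]
Let $\gamma$ be a smooth loop in the $x$-plane, based at $0$ and avoiding the $2d$-th roots of unity, which winds once around $1$ and does not wind around the others. Let $w_0=\sqrt{1-x^{2d}}$ be continued along $\gamma$ from the initial value $1$. Its final value is $-1$.

The equation of $H_{D_a}$ is $w^2=1-x^{2d}+\sum_k a_kx^{2d-k}$. Let $\zeta^d=1$ and let $a$ be small. As $x$ runs along $\gamma$, the point
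\[
\Biggl(\zeta x,\ \ w_0\,\biggl(1+\sum_{k=1}^g\frac{\zeta^{-k}a_kx^{2d-k}}{w_0^2}\biggr)^{1/2}\Biggr)
\]
describes a path $\gamma_\zeta$ on $H_{D_a}$. Here the square root is given by the binomial series, which converges uniformly on $\gamma$. This path goes from $(0,1)=\infty^-$ to $(0,-1)=\infty^+$. Consequently
\[
z(a)=\sum_{\zeta^d=1}\int_{\gamma_\zeta}\omega
\]
is a logarithm of $d\cdot\sigma(D_a)$, and it is holomorphic in $a$. Expanding to first order, we find
\[
\int_{\gamma_\zeta}\omega_j
=\zeta^j\int_\gamma\frac{x^{j-1}\,\dd x}{w_0}
-\frac12\sum_{k=1}^g\zeta^{j-k}a_k\int_\gamma\frac{x^{2d-1+j-k}\,\dd x}{w_0^3}+O(|a|^2).
\]
Since $1\leq j,k\leq d-1$, the integer $d$ does not divide $j$, and it divides $j-k$ only when $k=j$. Summing over $\zeta$ therefore removes the constant term and all the linear terms except one:
\[
z_j(a)=-\frac{a_j}{2}\int_\gamma\frac{d\cdot x^{2d-1}}{w_0^3}\,\dd x+O(|a|^2).
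\]
The integrand is the derivative of $1/w_0$, which goes from $1$ to $-1$ along $\gamma$. So the integral equals $-2$, and $z_j(a)=a_j+O(|a|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
By Theorem \ref{thm:betti}, it suffices to recall why $D$ is Pellian when $\sigma(D)$ has finite order $n$. A function with divisor $n(\infty^+-\infty^-)$ is a non-constant unit $A+By$ of the ring $\C[t,y]/(y^2-D)$. Its norm $A^2-DB^2$ is a non-zero constant, which becomes $1$ after rescaling the function. Finally $B\neq0$, since otherwise $A$ would be constant too.
\end{proof}

\section{Decompositions and roots of odd multiplicity}\label{sec:decomp}

We need the following classical fact, which goes back to Ritt \cite{Ritt}.

\begin{proposition}\label{prop:ritt}
Let $f\in\C[t]$ have degree $re\geq1$. The monodromy group of $f$ preserves a partition of a general fiber into $r$ sets of size $e$ if and only if $f=F\circ h$ for polynomials $F$ and $h$ of degrees $r$ and $e$.
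\end{proposition}

\begin{proof}
The group is transitive, so such partitions correspond to the subgroups that contain the stabilizer of a given point with index $e$. By Galois theory, these correspond to the fields $\C(f)\subseteq K\subseteq\C(t)$ with $[\C(t):K]=e$. A decomposition $f=F\circ h$ provides such a field, namely $\C(h)$. Conversely, L\"uroth's theorem gives $K=\C(h)$ and $f=F\circ h$ with $F,h$ rational, and we may arrange that $h(\infty)=\infty$. As $\infty$ is the only pole of $f$, both $F$ and $h$ are then polynomials.
\end{proof}

For a non-zero complex polynomial $P$, let $\nu(P)$ be the number of its distinct roots of odd multiplicity. Then $\nu(P)\equiv\deg P\pmod 2$, and $\nu(P)=0$ exactly when $P$ is a square. The next lemma is the usual Riemann--Hurwitz count, restricted to these roots.

\begin{lemma}\label{lem:odd}
If $h$ is a polynomial of degree $e\geq1$, then $\nu(P\circ h)>(\nu(P)-2)\,e$.
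\end{lemma}

\begin{proof}
Let $X$ be the preimage under $h$ of the set of roots of $P$ of odd multiplicity, and let $e_p$ be the ramification index of $h$ at $p\in X$. The roots of $P\circ h$ of odd multiplicity are the $p\in X$ with $e_p$ odd. In particular, at most $\nu(P\circ h)$ points of $X$ have $e_p=1$. At the other points $e_p\leq2(e_p-1)$. Since $\sum_{p\in X}(e_p-1)\leq\deg h'=e-1$, we get
\[
\nu(P)\,e=\sum_{p\in X}e_p\leq\nu(P\circ h)+2(e-1).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:power}}\label{sec:power}

Put $e=n/m$. By Proposition \ref{prop:ritt}, we must show that $(A,B)$ is an $m$-th power if and only if $A^2=F\circ h$ for polynomials $F$ and $h$ of degrees $2m$ and $e$.

Suppose first that $A+B\sqrt D=\pm(h+Q\sqrt D)^m$ with $DQ^2=h^2-1$. Then $A=\pm T_m\circ h$, where
\[
T_m(u)=\sum_{0\leq 2i\leq m}\binom{m}{2i}u^{m-2i}(u^2-1)^i
\]
is the Chebyshev polynomial of degree $m$. We may thus take $F=T_m^2$.

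Conversely, suppose that $A^2=F\circ h$ with the stated degrees. As $\nu(A^2)=0$, Lemma \ref{lem:odd} gives $\nu(F)<2$. Since $\nu(F)$ is even, $F$ is a square. Hence $A=G\circ h$ for a polynomial $G$ of degree $m$.

Next, $(G^2-1)\circ h=DB^2$ and $\nu(DB^2)=2d\leq2e$, so Lemma \ref{lem:odd} gives $\nu(G^2-1)<4$. This number is even, and it is non-zero because $DB^2$ is not a square. So $G^2-1$ has exactly two roots of odd multiplicity. Replacing $h$ by $\ell\circ h$ and $G$ by $G\circ\ell^{-1}$ for a suitable $\ell$ of degree one, we may assume that these roots are $\pm1$. Then
\[
G^2-(u^2-1)C^2=1\qquad\text{for some non-zero } C\in\C[u].
\]
The rational function $Q=B/(C\circ h)$ satisfies $DQ^2=h^2-1$. Since $D$ is squarefree, $Q$ has no finite poles, so $(h,Q)$ is a solution of \eqref{eq:pell}.

Finally, put $v=u+\sqrt{u^2-1}$, so that $\C[u,\sqrt{u^2-1}]=\C[v,v^{-1}]$ and the conjugate of $v$ is $v^{-1}$. The units of this ring are the monomials $cv^r$ with $c\in\C^*$ and $r\in\Z$, and those of norm $1$ have $c=\pm1$. Therefore
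\[
G+C\sqrt{u^2-1}=\pm\bigl(u\pm\sqrt{u^2-1}\bigr)^{r}
\]
for some $r\geq0$. This gives $G=\pm T_r$, so $r=m$. Substituting $h$ for $u$ and $Q\sqrt D$ for $\sqrt{u^2-1}$, we obtain $A+B\sqrt D=\pm(h\pm Q\sqrt D)^m$. \qed

\end{document}
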